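\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{A Short Proof of the Bounds for Multilinear Multipliers of Fractional Rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhang's $L^p$ bounds \cite{Z} for $(n-1)$-linear multipliers on $\R^d$ that are singular along a non-degenerate subspace of dimension $m<\frac{dn}{2}$. All three cases of that theorem are covered, in a range of exponents containing the original one. The proof selects single tiles instead of trees and controls square sums by telescoping. It needs no strongly disjoint trees, no weak-type or John--Nirenberg estimates for square functions, no frequency grids, and no multilinear interpolation.
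\end{abstract}

\section{Introduction}
Fix positive integers $n,d,m$ with $n\geq3$ and $\frac md<\frac n2$. Frequencies are written $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_j\in\R^d$. Let $\Gamma$ be an $m$-dimensional subspace of $\Gamma_0:=\{\xi:\xi_1+\dots+\xi_n=0\}$. We study the following operators.

\begin{definition}
Suppose that $\fm:\Gamma_0\setminus\Gamma\to\mathbb C$ satisfies
\begin{equation}\label{symbol}
|\partial^\beta\fm(\xi)|\lesssim\dist(\xi,\Gamma)^{-|\beta|},\qquad |\beta|\leq 6dn^2.
\end{equation}
For Schwartz functions $f_1,\dots,f_{n-1}$ and a bounded, compactly supported $f_n$, put
\begin{align*}
T_\fm(f_1,\dots,f_{n-1})(x)&:=\int_{\Gamma_0}e^{-2\pi ix\cdot\xi_n}\,\fm(\xi)\prod_{j<n}\widehat{f_j}(\xi_j)\,d\xi,\\
\Lambda_\fm(f_1,\dots,f_n)&:=\int_{\R^d}T_\fm(f_1,\dots,f_{n-1})f_n=\int_{\Gamma_0}\fm(\xi)\prod_{j\leq n}\widehat{f_j}(\xi_j)\,d\xi.
\end{align*}
Derivatives and integrals on $\Gamma_0$ refer to the coordinates $\xi_1,\dots,\xi_{n-1}$.
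\end{definition}

The basic example is the bilinear Hilbert transform, which Lacey and Thiele \cite{LT1,LT2} bounded by developing the methods of Carleson \cite{C} and Fefferman \cite{F}. Muscalu, Tao and Thiele \cite{MTT} treated $d=1$, and their argument extends to the \emph{small rank} case $\mu<\frac n2$, where
\[
\mu:=\lceil m/d\rceil .
\]
If $\mu\geq\frac n2$, one speaks of \emph{medium rank} when $\frac md\leq\frac{n-1}2$ and of \emph{large rank} otherwise. Demeter, Pramanik and Thiele \cite{DPT} introduced these cases and proved local $L^2$ bounds for medium rank. Zhang \cite{Z} went beyond local $L^2$, observed that the large rank hypothesis of \cite{DPT} is never satisfied, and found a replacement for it. Recent preprints consider degenerate subspaces \cite{V} and particular operators of rank $\frac n2$ \cite{O1,O2}. We know of no proof of Zhang's theorem other than the original one.

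We recall the hypotheses of \cite{Z}. For $A\subset[n]:=\{1,\dots,n\}$ and $v\in\Gamma$, let $P_Av:=(v_j)_{j\in A}$.

\begin{definition}[Type I]
The Type I condition asks that $P_A$ be injective on $\Gamma$ whenever $\#A=\mu$.
\end{definition}

\begin{definition}[Type II]
Let $\mu\geq\frac n2$. A configuration is a tuple $(A,B^{(1)},\dots,B^{(L)})$ of subsets of $[n]$ of the following kind.
\begin{itemize}
\item In medium rank, where necessarily $n=2\mu$, we have $L=2$. The three sets are disjoint, $\#A=1$, and $\#B^{(1)}=\#B^{(2)}=\mu-1$.
\item In large rank, $L=d$. Put $e:=d\mu-m\geq1$, require $\mu\geq e$, and write $\mu-e=ad+b$ with $0\leq b<d$. Take disjoint sets $A,U_1,\dots,U_{2d-1},W$ with $\#A=e$, $\#U_i=a$, $\#W=b$, and let $B^{(k)}:=U_k\cup\dots\cup U_{k+d-1}\cup W$.
\end{itemize}
The Type II condition asks that, for every configuration, the following map be injective on $\Gamma^L$:
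\[
\mathfrak L(v^{(1)},\dots,v^{(L)}):=\Big(\big(P_A(v^{(1)}-v^{(k)})\big)_{2\leq k\leq L},\ \big(P_{B^{(k)}}v^{(k)}\big)_{1\leq k\leq L}\Big).
\]
\end{definition}

We call $\Gamma$ \emph{non-degenerate} if it satisfies Type I and, in medium and large rank, also Type II. See \cite{Z} for the genericity of these conditions. Set
\[
\alpha:=\mu\ \text{ (small rank)},\qquad \alpha:=\frac{n-1}2\ \text{ (medium rank)},\qquad \alpha:=\frac md\ \text{ (large rank)}.
\]

\begin{theorem}\label{main}
Let $\Gamma$ be non-degenerate and let $\fm$ satisfy \eqref{symbol}. Let $1<p_1,\dots,p_{n-1}\leq\infty$ and $0<q<\infty$ with $\frac1q=\sum_{j<n}\frac1{p_j}$, and put $\frac1{p_n}:=1-\frac1q$. If
\begin{equation}\label{range}
\sum_{j=1}^n\max\Big\{\frac1{p_j},\frac12\Big\}<n-\alpha,
\end{equation}
then all Schwartz functions $f_1,\dots,f_{n-1}$ satisfy
\begin{equation}\label{estimate}
\|T_\fm(f_1,\dots,f_{n-1})\|_q\lesssim\prod_{j<n}\|f_j\|_{p_j}.
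\end{equation}
\end{theorem}

\begin{corollary}[The main theorem of \cite{Z}]\label{zhang}
Estimate \eqref{estimate} holds if \eqref{range} is replaced by the following conditions on the sums $\Sigma(\Upsilon):=\sum_{j\in\Upsilon}\frac1{p_j}$, $\Upsilon\subset[n]$.
\begin{enumerate}
\item In all cases, $\Sigma(\Upsilon)<n-2\alpha+1$ when $\#\Upsilon=n-1$.
\item In small and medium rank, $\Sigma(\Upsilon)<n-2\alpha+\frac12$ when $\#\Upsilon=n-2\alpha+1$.
\item In large rank, $\Sigma(\Upsilon)<\frac{n+\#\Upsilon}2-\alpha$ when $\#\Upsilon\in\{1,2\}$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $d=1$, condition \eqref{range} is the range of \cite{MTT}. In contrast with \cite{Z}, the number of derivatives in \eqref{symbol} is independent of the exponents.
\end{remark}

\begin{example}
The case $n=6$, $d=2$, $m=5$ has medium rank. Theorem \ref{main} allows $p_1=\dots=p_5=2$ and $q=\frac25$, whereas Corollary \ref{zhang} requires $q>\frac12$.
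\end{example}

The proofs in \cite{MTT,DPT,Z} measure a function by its square sums over lacunary trees. One then has to select strongly disjoint trees, prove a Bessel inequality for them, and, below $L^2$, bound the square sums by Calder\'on--Zygmund theory and the John--Nirenberg inequality. We measure a function by single coefficients only. The selection becomes a greedy choice of separated tiles, and orthogonality is needed only between tiles. The passage below $L^2$ is a truncation of the function. Square sums appear in one place, Lemma \ref{square}, which bounds them by the supremum of nearby coefficients using Plancherel's theorem and a telescoping sum.

Several ingredients have precedents, although all are proved here. Lemma \ref{count} is the counting argument of \cite{DPT,Z}, restated for points. Lemma \ref{bessel} rests on the usual orthogonality of disjoint tiles, as in \cite{LT1}. Lemma \ref{square} is a local form of the comparison between area and maximal functions \cite{FS}. Its Walsh analogue is well known (see for instance \cite{Ob}), and its closest Fourier relative is the phase space localization of Fraccaroli, Saari and Thiele \cite{FST}, which refines \cite{MTT2} and also starts from a supremum of coefficients. We avoid their construction. Telescoping over a tree with boundary errors is also used for entangled forms \cite{DST}. The separate treatment of a few layers of each tree in Section \ref{S5} goes back to \cite{F} and corresponds to the one-element trees of \cite{Z}. Finally, the passage from a local estimate to a maximal function bound follows the sparse domination arguments of \cite{CDO,BM}.

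\paragraph{Outline of the Paper.}
\begin{itemize}
\item Section \ref{S2} turns non-degeneracy into a counting inequality.
\item Section \ref{S3} bounds $\Lambda_\fm$ by a positive discrete sum.
\item Section \ref{S4} contains the two analytic estimates.
\item Section \ref{S5} combines them into a local bound.
\item Section \ref{S6} proves Theorem \ref{main} and Corollary \ref{zhang}.
\item Section \ref{S7} comments on degenerate subspaces.
\end{itemize}

\paragraph{Notations and Conventions.}
\begin{itemize}
\item We use the Euclidean norm on $\R^d$ and $|\xi|:=\max_j|\xi_j|$ on products. Implicit constants may depend on $n,d,\Gamma$, the exponents, and the constants in \eqref{symbol}.
\item The letters $I,J,Q,S$ denote dyadic cubes in $\R^d$. The center and side length of $I$ are $c_I$ and $\ell(I)$. The parameter $\ell$ ranges over $2^{\mathbb Z}$.
\item $M$ is the Hardy--Littlewood maximal operator, and $M_sf:=(M|f|^s)^{1/s}$.
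\item We use the weights and averages
\[
w_I(x):=\Big(1+\frac{|x-c_I|^2}{\ell(I)^2}\Big)^{-dn},\qquad \av{f}_{s,I}:=\Big(\frac1{|I|}\int|f|^sw_I\Big)^{1/s}.
\]
Note that $1/w_I$ is a polynomial, that $w_I\lesssim w_J$ for $I\subset J$, and that
\begin{gather}
w_I(y)\lesssim\big(1+|x-y|/\ell(I)\big)^{2dn}w_I(x),\label{peetre}\\
\int w_Iw_{I'}\lesssim\int_{I'}w_I\qquad\text{if }\ell(I')\leq\ell(I).\label{ww}
\end{gather}
For \eqref{ww}, split the integral according to which of the two centers is nearer.
\end{itemize}

\section{The Role of the Non-Degenerate Conditions}\label{S2}
Non-degeneracy enters only through the next lemma.

\begin{lemma}\label{count}
There is $C_\Gamma\geq1$ with the following property. Let $\Xi_1,\dots,\Xi_n\subset\R^d$ be finite. Let $X\subset\Gamma$ and $\rho:X\to(0,\infty)$ satisfy
\[
\dist(\zeta_j,\Xi_j)\leq\rho(\zeta)\quad(\zeta\in X,\ j\in[n]),\qquad
|\zeta-\tilde\zeta|>C_\Gamma\max\{\rho(\zeta),\rho(\tilde\zeta)\}\quad(\zeta\neq\tilde\zeta\in X).
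\]
Then, for every $\theta\in(0,\frac12]^n$ with $\sum_j\theta_j=\alpha$,
\begin{equation}\label{BL}
\#X\leq\prod_{j=1}^n(\#\Xi_j)^{\theta_j}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. The set $\Theta$ of all $\theta\in\R^n$ satisfying \eqref{BL} is convex. Let $\sigma_j(\zeta)$ be a point of $\Xi_j$ nearest to $\zeta_j$, and let $\sigma_\Upsilon:=(\sigma_j)_{j\in\Upsilon}$. Then
\begin{equation}\label{close}
\sigma_j(\zeta)=\sigma_j(\tilde\zeta)\quad\Longrightarrow\quad|\zeta_j-\tilde\zeta_j|\leq2\max\{\rho(\zeta),\rho(\tilde\zeta)\}.
\end{equation}
If $\#\Upsilon=\mu$, Type I gives $|v|\lesssim|P_\Upsilon v|$ on $\Gamma$. Hence $\sigma_\Upsilon$ is injective when $C_\Gamma$ is large, so $X$ is finite and $1_\Upsilon\in\Theta$. These vectors $1_\Upsilon$ are the vertices of $\{\theta\in[0,1]^n:\sum_j\theta_j=\mu\}$, which settles small rank.

In the other cases, fix a configuration. By definition,
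\[
\#(A\cup B^{(k)})=\mu,\qquad \mu-\#A/L=\alpha.
\]
Moreover, some index belongs to none of the sets. In medium rank they use $n-1$ indices. In large rank they use $\mu+(d-1)a\leq2\mu-2<n$ indices, because $\mu\geq2$ and either $a=0$ or $(d-1)a=\mu-e-b-a\leq\mu-2$.

Let $Y\subset X^L$ consist of the tuples with $\sigma_A(\zeta^{(1)})=\dots=\sigma_A(\zeta^{(L)})$. H\"older's inequality over the fibers of $\sigma_A$ gives
\[
(\#X)^L\leq\#Y\prod_{j\in A}(\#\Xi_j)^{L-1}.
\]
We claim that a tuple in $Y$ is determined by $(\sigma_{B^{(k)}}(\zeta^{(k)}))_{k\leq L}$. Suppose that $(\zeta^{(k)})$ and $(\tilde\zeta^{(k)})$ give the same values. Put $v^{(k)}:=\zeta^{(k)}-\tilde\zeta^{(k)}$, and let $\rho_*$ be the largest value of $\rho$ at these $2L$ points. By \eqref{close}, $|\mathfrak L(v^{(1)},\dots,v^{(L)})|\leq4\rho_*$. Type II then gives $|v^{(k)}|\leq C_\Gamma\rho_*$ for all $k$, if $C_\Gamma$ is large. For an index $k$ at which $\rho_*$ is attained, this forces $\zeta^{(k)}=\tilde\zeta^{(k)}$. The two tuples therefore have the same value of $\sigma_A$. Since every $\sigma_{A\cup B^{(k)}}$ is injective, they coincide.

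It follows that $\Theta$ contains $(1-\frac1L)1_A+\frac1L\sum_k1_{B^{(k)}}$ and all its permutations. This vector has sum $\alpha$ and a zero entry. Averaging the permutations that vanish at $i$ shows that $\frac\alpha{n-1}1_{[n]\setminus\{i\}}\in\Theta$. The given $\theta$ is the combination of these $n$ vectors with coefficients $1-(n-1)\theta_i/\alpha$. The coefficients sum to $1$, and they are non-negative because $\alpha\geq\frac{n-1}2$.
\end{proof}

\section{Discretization}\label{S3}
Fix a Schwartz function $\phi$ on $\R^d$ with $0\leq\widehat\phi\leq1$, such that $\widehat\phi(\tau)=1$ for $|\tau|\leq\frac12$ and $\widehat\phi(\tau)=0$ for $|\tau|\geq1$. Let $\pi_{\ell,\eta}f:=\phi_{\ell,\eta}*f$, where $\widehat{\phi_{\ell,\eta}}(\tau):=\widehat\phi(\ell(\tau-\eta))$.

\begin{definition}
A tile is a pair $(I,\eta)$ with $\eta\in\R^d$, and a vector tile is a pair $(I,\xi)$ with $\xi\in\Gamma_0$. The coefficients of $f\in L^2$ at a tile are
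\[
Ff(I,\eta):=\|w_I^2\,\pi_{\ell(I),\eta}f\|_\infty,\qquad Gf(I,\eta):=\|w_I^3\,\pi_{\ell(I),\eta}f\|_\infty.
\]
\end{definition}

Clearly $Gf\leq Ff$. The extra decay in $G$ is used in Lemma \ref{square}. By \eqref{peetre},
\begin{equation}\label{packet}
w_I(y)^k|\phi_{\ell(I),\eta}(y-x)|\lesssim|I|^{-1}w_I(x)^k,\qquad k=2,3,
\end{equation}
and consequently
\begin{equation}\label{trivial}
Ff(I,\eta)\lesssim\av{f}_{1,I},\qquad Gf(I,\eta)\lesssim\frac1{|I|}\int|f|w_I^3.
\end{equation}

For each $\ell$, choose a maximal $\frac1{4\ell}$-separated subset $\mathscr W_\ell$ of
\[
\{\xi\in\Gamma_0:\ 2n\leq\ell\dist(\xi,\Gamma)<4n\}.
\]
A \emph{Whitney tile} is a vector tile $P=(I,\xi)$ with $\xi\in\mathscr W_{\ell(I)}$. Given $f_1,\dots,f_n$, we put
\[
\Lambda_P:=|I|\prod_{j=1}^nGf_j(I,\xi_j).
\]
All sums of $\Lambda_P$ below run over Whitney tiles.

\begin{lemma}\label{discrete}
We have $|\Lambda_\fm(f_1,\dots,f_n)|\lesssim\sum_P\Lambda_P$.
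\end{lemma}

\begin{proof}
The closed balls of radius $\frac1{4\ell}$ about the points $\xi\in\mathscr W_\ell$, over all $\ell$, cover $\Gamma_0\setminus\Gamma$. On the double of such a ball the distance to $\Gamma$ is comparable to $1/\ell$, and the doubles have bounded overlap. A smooth partition of unity gives $\fm=\sum_{\ell,\xi}\fm_{\ell,\xi}$, where $\fm_{\ell,\xi}$ is supported within $\frac1{2\ell}$ of $\xi$ and $|\partial^\beta\fm_{\ell,\xi}|\lesssim\ell^{|\beta|}$ for $|\beta|\leq6dn^2$. The inverse Fourier transform $K$ of $\fm_{\ell,\xi}$ on $\R^{d(n-1)}$ thus satisfies $|K(t)|\lesssim\ell^{-d(n-1)}(1+|t|/\ell)^{-6dn^2}$. By the support property, we may replace $f_j$ by $g_j:=\pi_{\ell,\xi_j}f_j$:
\[
\Lambda_{\fm_{\ell,\xi}}(f_1,\dots,f_n)=\iint K(t)\,g_n(x)\prod_{j<n}g_j(x-t_j)\,dt\,dx.
\]
If $x\in I$ and $\ell(I)=\ell$, then $|g_j(x-t_j)|\lesssim(1+|t_j|/\ell)^{6dn}Gf_j(I,\xi_j)$. Since $6dn^2-6dn(n-1)>d(n-1)$, the integral over $x\in I$ is $O(\Lambda_{(I,\xi)})$. Sum over $I$, $\xi$ and $\ell$.
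\end{proof}

\section{Separated Tiles and Trees}\label{S4}
\begin{definition}
A tree with top $J$ is a finite family $\mathscr T$ of dyadic subcubes of $J$ such that $I\in\mathscr T$ and $I\subset I'\subset J$ imply $I'\in\mathscr T$.
\end{definition}

\begin{definition}
For two tiles, or two vector tiles, write
\[
(I,\eta)\leq_R(J,\zeta)\quad\text{if}\quad I\subset J\ \text{ and }\ \ell(I)|\eta-\zeta|\leq R.
\]
A collection is $R$-separated if no two distinct members are related by $\leq_R$. An $R$-net of a collection $\mathscr P$ is an $R$-separated subcollection $\mathscr E$ such that every $P\in\mathscr P$ satisfies $P\leq_RP'$ for some $P'\in\mathscr E$.
\end{definition}

Observe that $P\leq_RP'\leq_{R'}P''$ implies $P\leq_{R+R'}P''$. If $\mathscr P$ involves finitely many cubes, it has an $R$-net. Indeed, go through the cubes from largest to smallest. At the cube $I$, consider the members $(I,\eta)$ that are not $\leq_R$ a member already chosen, and choose a maximal family of them whose frequencies are more than $R/\ell(I)$ apart.

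The first estimate counts separated tiles with large coefficients.

\begin{lemma}\label{bessel}
Let $1<s\leq2$ and $\lambda>0$. Let $\mathscr I$ be a tree with top $S$ such that $\av f_{s,I}\leq1$ for all $I\in\mathscr I$. If $\mathscr E\subset\mathscr I\times\R^d$ is $4$-separated and $Ff>\lambda$ on $\mathscr E$, then $\mathscr E$ is finite and $N:=\sum_{(I,\eta)\in\mathscr E}1_I$ satisfies
\[
\int N^n\lesssim\lambda^{-ns'}|S|.
\]
\end{lemma}

\begin{proof}
Since $\mathscr I$ is finite, it suffices to prove the estimate for finite $\mathscr E$. We show that
\begin{equation}\label{packing}
Z:=\sum_{(I,\eta)\in\mathscr E:\ I\subset J}|I|\lesssim\lambda^{-s'}|J|\qquad\text{for each }J\in\mathscr I.
\end{equation}
The lemma follows, since $\int N^n\leq n!\sum|I_n|$, where the sum is over $n$-tuples of tiles in $\mathscr E$ with $I_1\supset\dots\supset I_n$, and we can apply \eqref{packing} $n$ times.

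Let $g:=f1_{|f|\leq t}$. By \eqref{trivial}, $F(f-g)\leq Ct^{1-s}$ on $\mathscr E$. Choose $t$ with $Ct^{1-s}=\lambda/2$. Then
\[
Fg>\lambda/2\ \text{ on }\mathscr E,\qquad \|gw_J\|_2^2\leq t^{2-s}|J|.
\]
For each $P=(I,\eta)$ in \eqref{packing}, there are therefore $y\in\R^d$ and a unimodular $c$ such that
\[
\psi_P(x):=c\,|I|\,w_I(y)^2\,\frac{\phi_{\ell(I),\eta}(y-x)}{w_J(x)}\qquad\text{satisfies}\qquad\int gw_J\psi_P>\frac\lambda2|I|.
\]
By \eqref{packet}, $|\psi_P|\lesssim w_I^2/w_J\lesssim w_I$. Since $1/w_J$ is a polynomial, $\widehat{\psi_P}$ is supported within $1/\ell(I)$ of $-\eta$.

Fix $P$ and consider the tiles $P'=(I',\eta')$ with $\ell(I')\leq\ell(I)$ and $\int\psi_P\overline{\psi_{P'}}\neq0$. They satisfy $|\eta'-\eta|\leq2/\ell(I')$. Two of them with nested cubes would be related by $\leq_4$, so their cubes are disjoint. By \eqref{ww},
\[
\Big\|\sum_P\psi_P\Big\|_2^2\lesssim\sum_P\sum_{P'}\int_{I'}w_I\leq\sum_P\int w_I\lesssim Z.
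\]
Cauchy--Schwarz gives $\lambda Z\lesssim(t^{2-s}|J|Z)^{1/2}$. Thus $Z\lesssim\lambda^{-2}t^{2-s}|J|\lesssim\lambda^{-s'}|J|$.
\end{proof}

The second estimate shows that single coefficients control square sums.

\begin{lemma}\label{square}
Let $R\geq2$ be a power of two, $\mathscr T$ a tree with top $J$, $\zeta\in\R^d$, and $\lambda>0$. Suppose that $Ff(I,\eta)\leq\lambda$ whenever $I\in\mathscr T$ and $\ell(I)|\eta-\zeta|\leq4R$. Then
\[
\sum_{I\in\mathscr T}|I|\sup_{2\leq\ell(I)|\eta-\zeta|\leq R}Gf(I,\eta)^2\lesssim_R\lambda^2|J|.
\]
\end{lemma}

\begin{proof}
After modulating and normalizing $f$, we may take $\zeta=0$ and $\lambda=1$. Constants in this proof may depend on $R$. Let $\mathscr T_\ell$ consist of the cubes of $\mathscr T$ with side $\ell$, and let $E_\ell$ be their union. Put
\[
u_\ell:=\pi_{\ell/(4R),0}f,\qquad \varepsilon_I:=\frac1{|I|}\int_{E_\ell^c}w_I\lesssim1\quad(I\in\mathscr T_\ell).
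\]
By a partition of unity in frequency, $u_\ell$ is a sum of $O(1)$ functions $\pi_{\ell,\eta}f$ with $\ell|\eta|\leq4R$, each convolved with a kernel $\ell^{-d}\psi(\cdot/\ell)$, where $\psi$ comes from a fixed finite set of Schwartz functions. Also $u_{4R\ell}=\pi_{\ell,0}f$. The hypothesis and \eqref{peetre} thus give
\begin{equation}\label{ubound}
|u_\ell|+|u_{4R\ell}|\lesssim w_I^{-2}\qquad\text{for }I\in\mathscr T_\ell.
\end{equation}

\emph{Step 1: one scale.} Fix $\ell$ and let $g:=u_\ell1_{E_\ell}$. If $\ell|\eta|\leq R$, then $\pi_{\ell,\eta}f=\pi_{\ell,\eta}u_\ell$. Hence \eqref{trivial} and \eqref{ubound} yield
\begin{equation}\label{error}
G(f-g)(I,\eta)=G(u_\ell1_{E_\ell^c})(I,\eta)\lesssim\varepsilon_I\qquad(I\in\mathscr T_\ell,\ \ell|\eta|\leq R).
\end{equation}
Define $h$ by $\widehat h(\tau):=\widehat g(\tau)1_{\ell|\tau|\geq1}$. For $2\leq\ell|\eta|\leq R$ we have $\pi_{\ell,\eta}g=\pi_{\ell,\eta}h$. By \eqref{error}, \eqref{trivial} and Cauchy--Schwarz,
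\[
|I|\,Gf(I,\eta)^2\lesssim\int|h|^2w_I+|I|\varepsilon_I.
\]
Since $\sum_{I\in\mathscr T_\ell}w_I\lesssim1$, the scale $\ell$ contributes $O(\|h\|_2^2+\sum_{I\in\mathscr T_\ell}|I|\varepsilon_I)$.

With $\eta=0$, estimate \eqref{error} gives $|u_{4R\ell}-\pi_{\ell,0}g|\lesssim\varepsilon_I$ on $I$. In view of \eqref{ubound}, this implies $|\pi_{\ell,0}g|^2\geq|u_{4R\ell}|^2-C\varepsilon_I$ on $I$. Plancherel's theorem now gives
\[
\|h\|_2^2\leq\|g\|_2^2-\|\pi_{\ell,0}g\|_2^2\leq\int_{E_\ell}\big(|u_\ell|^2-|u_{4R\ell}|^2\big)+C\sum_{I\in\mathscr T_\ell}|I|\varepsilon_I.
\]
It remains to sum the two terms on the right over $\ell$.

\emph{Step 2: telescoping.} For $x\in J$, the scales $\ell$ with $x\in E_\ell$ are consecutive, because $\mathscr T$ is a tree. In the sum of $|u_\ell(x)|^2-|u_{4R\ell}(x)|^2$ over these scales, at most $\log_2(4R)$ positive terms survive. Each is $O(1)$ by \eqref{ubound}. So the integrals sum to at most $C|J|$.

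\emph{Step 3: the boundary.} Let $\mathscr Q$ consist of $J$ and the maximal dyadic subcubes of $J$ that are not in $\mathscr T$. Then $\sum_{Q\in\mathscr Q}|Q|\leq2|J|$. If $x\in E_\ell$ and $y\notin E_\ell$, some $Q\in\mathscr Q$ with $\ell(Q)\geq\ell$ contains exactly one of $x,y$. Indeed, take $Q=J$ if $y\notin J$, and otherwise take the maximal cube not in $\mathscr T$ that contains $y$. Since $|Q\triangle(Q-z)|\lesssim|z|\ell(Q)^{d-1}$, we obtain
\begin{align*}
\sum_{I\in\mathscr T_\ell}|I|\varepsilon_I
&\lesssim\int_{E_\ell}\int_{E_\ell^c}\frac{\ell^{-d}\,dy\,dx}{(1+|x-y|/\ell)^{2dn}}\\
&\leq\sum_{Q\in\mathscr Q:\ \ell(Q)\geq\ell}\int\frac{\ell^{-d}|Q\triangle(Q-z)|}{(1+|z|/\ell)^{2dn}}\,dz
\lesssim\sum_{Q\in\mathscr Q:\ \ell(Q)\geq\ell}\ell\cdot\ell(Q)^{d-1}.
\end{align*}
The sum over $\ell$ is $O(\sum_Q|Q|)=O(|J|)$.
\end{proof}

\begin{corollary}\label{tree}
Let $R,\mathscr T,J$ be as in Lemma \ref{square}, and let $\zeta\in\Gamma$. Suppose that each $f_j$ satisfies the hypothesis of that lemma with frequency $\zeta_j$ and bound $\lambda_j$. Then
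\[
\sum_{P=(I,\xi):\ I\in\mathscr T,\ P\leq_R(J,\zeta)}\Lambda_P\lesssim_R|J|\prod_{j=1}^n\lambda_j.
\]
\end{corollary}

\begin{proof}
Each $I$ occurs with $O_R(1)$ frequencies $\xi$. The components of $\ell(I)(\xi-\zeta)$ sum to zero, and one has norm at least $2n$. So at least two have norm at least $2$. Split the sum according to such a pair of indices. Use Cauchy--Schwarz and Lemma \ref{square} for this pair, and use $Gf_j(I,\xi_j)\leq\lambda_j$ for the other indices.
\end{proof}

\section{Organizing the Vector Tiles}\label{S5}
In this section and the next, fix $\theta$ as in Lemma \ref{count} and exponents $s_j$ with
\begin{equation}\label{exponents}
1<s_j\leq2,\qquad\theta_js_j'<1\qquad(j\in[n]).
\end{equation}

\begin{proposition}\label{local}
Let $\mathscr I$ be a tree with top $S$, and suppose that $\av{f_j}_{s_j,I}\leq\delta_j$ for all $I\in\mathscr I$ and $j\in[n]$. Then
\[
\sum_{P=(I,\xi):\ I\in\mathscr I}\Lambda_P\lesssim|S|\prod_{j=1}^n\delta_j.
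\]
\end{proposition}

By homogeneity, we may take all $\delta_j$ equal to a small constant $c\leq1$. By \eqref{trivial}, we can choose $c$ so that $Ff_j\leq1$ on $\mathscr I\times\R^d$. Let $C_1:=4n$, let $C_2\geq C_\Gamma(C_1+4)$ be a power of two, and let $C_3:=17C_2$.

\begin{definition}
For $(I,\zeta)\in\mathscr I\times\Gamma$ and an aperture $R>0$, put
\[
\bM_j^R(I,\zeta):=\sup\{Ff_j(J,\eta):\ J\in\mathscr I,\ (I,\zeta_j)\leq_R(J,\eta)\}.
\]
For $\lambda\in\mathbb D:=\{1,\frac12,\frac14,\dots\}^n$, let $\bF(\lambda)$ be a $C_2$-net of
\[
\mathscr P(\lambda):=\{(I,\zeta)\in\mathscr I\times\Gamma:\ \bM_j^{C_1}(I,\zeta)>\lambda_j/2\text{ for all }j\}.
\]
\end{definition}

The triangle inequality shows that
\begin{equation}\label{monotone}
\bM_j^R(I,\zeta)\leq\bM_j^{R'}(I',\zeta')\qquad\text{if }I'\subset I\ \text{ and }\ \frac R{\ell(I)}+|\zeta-\zeta'|\leq\frac{R'}{\ell(I')}.
\end{equation}

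\begin{lemma}\label{tops}
For $\lambda\in\mathbb D$, we have $\sum_{(J,\zeta)\in\bF(\lambda)}|J|\lesssim|S|\prod_j\lambda_j^{-\theta_js_j'}$.
\end{lemma}

\begin{proof}
Let $\mathscr E_j$ be a $4$-net of $\{(I,\eta)\in\mathscr I\times\R^d:Ff_j(I,\eta)>\lambda_j/2\}$, with counting function $N_j$ as in Lemma \ref{bessel}. For $(J,\zeta)\in\bF(\lambda)$, the tile $(J,\zeta_j)$ is $\leq_{C_1+4}$ some member of $\mathscr E_j$.

Fix $x\in S$. Let $\Xi_j$ and $X$ be the sets of frequencies of those members of $\mathscr E_j$ and $\bF(\lambda)$, respectively, whose cubes contain $x$. These cubes are nested. Hence two such members $(J,\zeta)\neq(\tilde J,\tilde\zeta)$ of $\bF(\lambda)$ satisfy $|\zeta-\tilde\zeta|>C_2/\min\{\ell(J),\ell(\tilde J)\}$. Lemma \ref{count} applies with $\rho(\zeta):=(C_1+4)/\ell(J)$ and gives
\[
\sum_{(J,\zeta)\in\bF(\lambda)}1_J(x)=\#X\leq\prod_jN_j(x)^{\theta_j}.
\]
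Since $\sum_j\theta_j\leq n$, H\"older's inequality bounds the integral over $S$ by $|S|\prod_j(|S|^{-1}\int N_j^n)^{\theta_j/n}$. Now apply Lemma \ref{bessel}.
\end{proof}

Lemma \ref{tops} uses lower bounds for $\bM_j$ at the narrow aperture $C_1$, while Corollary \ref{tree} needs upper bounds at a wide aperture. Along a fixed frequency, however, the narrow and wide suprema cross any given level within boundedly many scales of each other. The scales in between can be estimated trivially.

\begin{proof}[Proof of Proposition \ref{local}]
Let $P=(I,\xi)$ be a Whitney tile with $I\in\mathscr I$ and $\Lambda_P\neq0$. Define $\kappa\in\mathbb D$ by
\[
\kappa_j/2<Ff_j(I,\xi_j)\leq\kappa_j.
\]
There is $\gamma\in\Gamma$ with $\ell(I)|\xi-\gamma|\leq C_1$, and then $(I,\gamma)\in\mathscr P(\kappa)$. We can therefore assign to $P$ a member $(J,\zeta)\in\bF(\kappa)$ with $P\leq_{2C_2}(J,\zeta)$. Next define $\lambda\in\mathbb D$ by
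\[
\lambda_j/2<\bM_j^{C_3}(I,\zeta)\leq\lambda_j,
\]
so that $\lambda_j\geq\kappa_j$. Call $P$ \emph{stable} if $(I,\zeta)\in\mathscr P(\lambda)$.

\emph{Stable tiles.} If $P$ is stable, there is $(J',\zeta')\in\bF(\lambda)$ with $(I,\zeta)\leq_{C_2}(J',\zeta')$. Then $P\leq_{3C_2}(J',\zeta')$, and by \eqref{monotone} the cube $I$ belongs to
\[
\mathscr T:=\{Q\in\mathscr I:\ Q\subset J',\ \bM_j^{16C_2}(Q,\zeta')\leq\lambda_j\text{ for all }j\}.
\]
This family depends only on $\lambda$ and $(J',\zeta')$. By \eqref{monotone} again, it is a tree with top $J'$. Corollary \ref{tree} applies to it with $R=4C_2$ and frequency $\zeta'$. Thus
\[
\sum_{P\text{ stable}}\Lambda_P\lesssim\sum_{\lambda\in\mathbb D}\ \sum_{(J',\zeta')\in\bF(\lambda)}|J'|\prod_j\lambda_j.
\]

\emph{Unstable tiles.} If $P$ is not stable, then for some $i\in[n]$,
\begin{equation}\label{jump}
\bM_i^{C_1}(I,\zeta)\leq\lambda_i/2<\bM_i^{C_3}(I,\zeta).
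\end{equation}
Fix $\kappa$, $(J,\zeta)$, $i$ and $\lambda_i$. If two cubes $I'\subset I$ both satisfy \eqref{jump}, then $\bM_i^{C_1}(I',\zeta)<\bM_i^{C_3}(I,\zeta)$, so \eqref{monotone} forces $\ell(I)/\ell(I')<C_3/C_1$. The cubes in question therefore have bounded overlap, and their total measure is $O(|J|)$. Each carries $O(1)$ tiles $P\leq_{2C_2}(J,\zeta)$, and $\Lambda_P\leq|I|\prod_j\kappa_j$. There are $\log_2(2/\kappa_i)$ possible values of $\lambda_i$. Thus
\[
\sum_{P\text{ unstable}}\Lambda_P\lesssim\sum_{\kappa\in\mathbb D}\ \sum_{(J,\zeta)\in\bF(\kappa)}|J|\prod_j\kappa_j\log_2(2/\kappa_j).
\]

By Lemma \ref{tops} and \eqref{exponents}, both sums are bounded by a constant times
\[
|S|\prod_{j=1}^n\sum_{k\geq0}(k+1)2^{-k(1-\theta_js_j')}\lesssim|S|.\qedhere
\]
\end{proof}

\section{Boundedness of the Operator}\label{S6}
A stopping time removes the localization.

\begin{proposition}\label{sparse}
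We have
\[
|\Lambda_\fm(f_1,\dots,f_n)|\lesssim\int\mathcal M,\qquad\text{where }\ \mathcal M(x):=\sup_{I\ni x}\prod_{j=1}^n\av{f_j}_{s_j,I}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{discrete}, we need to bound finite sums of the $\Lambda_P$. The maximal cubes in such a sum are disjoint. It therefore suffices to bound the sum over $I\subset S_0$, $\ell(I)\geq\ell_0$ by $C\int_{S_0}\mathcal M$, uniformly in $S_0$ and $\ell_0$.

The \emph{successors} of a cube $S$ are the maximal $I\subset S$ such that $\av{f_j}_{s_j,I}>C_0\av{f_j}_{s_j,S}$ for some $j$. For $I\subset S$ we have $|I|^{-1}w_I\lesssim|S|^{-1}w_S$ outside $3S$, so
\[
\av{f_j}_{s_j,I}^{s_j}\lesssim\inf_IM(|f_j|^{s_j}1_{3S})+\av{f_j}_{s_j,S}^{s_j}.
\]
By the weak $(1,1)$ bound for $M$, the successors cover at most half of $S$ if $C_0$ is large. Let $V_S$ be the uncovered part.

Starting with $S_0$, take successors repeatedly. The sets $V_S$ obtained in this way are disjoint. For each resulting $S$, the cubes $I\subset S$ with $\ell(I)\geq\ell_0$ that lie in no successor of $S$ form a tree, and these trees exhaust the cubes under consideration. Proposition \ref{local} bounds our sum by a constant times
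\[
\sum_S|S|\prod_j\av{f_j}_{s_j,S}\leq2\sum_S\int_{V_S}\mathcal M\leq2\int_{S_0}\mathcal M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{range}, we can choose $s_j$ with $\max\{\frac1{p_j},\frac12\}<\frac1{s_j}<1$ and $\sum_j\frac1{s_j'}>\alpha$. Let $\theta_j$ be proportional to $\frac1{s_j'}$ with $\sum_j\theta_j=\alpha$. Then $\theta_j<\frac1{s_j'}<\frac12$, so \eqref{exponents} holds and Proposition \ref{sparse} applies.

Assume that none of $f_1,\dots,f_{n-1}$ is identically zero. Put $T:=T_\fm(f_1,\dots,f_{n-1})$ and
\[
H:=\prod_{j<n}M_{s_j}f_j,\qquad h_I:=\prod_{j<n}\av{f_j}_{s_j,I}>0.
\]
H\"older's inequality and the maximal theorem give $\|H\|_q\lesssim\prod_{j<n}\|f_j\|_{p_j}$. For any $y$ and $r:=\ell(I)+|y-c_I|$, we have $w_I(x)\lesssim(1+|x-y|/r)^{-2dn}$, and hence $\int|f|^sw_I\lesssim r^dM(|f|^s)(y)$. It follows that
\begin{equation}\label{growth}
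h_I\lesssim\big(1+|y-c_I|/\ell(I)\big)^{d(n-1)}H(y)\qquad\text{for all }y\in\R^d,
\end{equation}
and likewise $\mathcal M\lesssim H\,M_{s_n}f_n$.

If $q>1$, we obtain $|\int Tf_n|\lesssim\|H\|_q\|M_{s_n}f_n\|_{p_n}\lesssim\|H\|_q\|f_n\|_{p_n}$, and duality gives \eqref{estimate}.

If $q\leq1$, we test against a non-positive power of $H$, a device familiar from extrapolation theory \cite{CMP}. For a ball $B$, choose $f_n$ with
\[
|f_n|=H^{q-1}1_B,\qquad Tf_n=|T|H^{q-1}1_B.
\]
By \eqref{growth}, $|f_n(y)|\lesssim h_I^{q-1}(1+|y-c_I|/\ell(I))^{d(n-1)}$ for every $I$. In particular, $f_n$ is bounded. Since $s_n\leq2$ and $w_I$ decays to order $2dn$, we get $\av{f_n}_{s_n,I}\lesssim h_I^{q-1}$. Hence $\mathcal M(x)\lesssim\sup_{I\ni x}h_I^q\lesssim H(x)^q$. Applying Proposition \ref{sparse} and letting $B$ increase to $\R^d$ gives
\[
\int|T|H^{q-1}\lesssim\int H^q.
\]
Finally, $|T|^q\leq H^q+|T|H^{q-1}$ pointwise, so $\|T\|_q\lesssim\|H\|_q$.
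\end{proof}

\begin{proof}[Proof of Corollary \ref{zhang}]
Put $\nu:=n-2\alpha>0$, $\Upsilon:=\{j\in[n]:\frac1{p_j}>\frac12\}$ and $k:=\#\Upsilon$. Condition \eqref{range} is equivalent to
\[
\Sigma(\Upsilon)<\frac{k+\nu}2.
\]
If $k\leq\nu$, this holds because every $\frac1{p_j}<1$. If $k\geq\nu+2$, it holds because $\Sigma(\Upsilon)\leq\max\{1,\frac1q\}<\nu+1$, by the first condition applied to $[n-1]$. Suppose finally that $\nu<k<\nu+2$. In small and medium rank, $\nu$ is an integer, so $k=\nu+1$ and the required inequality is the second condition. In large rank, $0<\nu<1$, so $k\in\{1,2\}$ and it is the third.
\end{proof}

\section{Final Remarks}\label{S7}
\begin{enumerate}
\item Suppose that $\Gamma$ is possibly degenerate, but that the conclusion of Lemma \ref{count} holds for one vector $\theta\in(0,\frac12)^n$, of any sum. Sections \ref{S3}--\ref{S6} then give \eqref{estimate} whenever $\frac1{p_j}<1-\theta_j$ for all $j\in[n]$. One only has to choose $s_j$ with $\max\{\frac1{p_j},\frac12\}<\frac1{s_j}<1-\theta_j$.
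\item This covers the mildly degenerate operator of \cite[Section 7]{Z}. There $n=4$, $d=2$, $m=3$, Type I holds, and $\mathfrak L$ is injective for the configuration $(\{3\},\{1\},\{2\})$. The proof of Lemma \ref{count} gives \eqref{BL} for $(\frac12,\frac12,\frac12,0)$ and for $1_{\{j,4\}}$, $j\leq3$. By convexity it holds for $(\frac12-\epsilon,\frac12-\epsilon,\frac12-\epsilon,6\epsilon)$ with $\epsilon>0$ small. Hence that operator maps $L^p\times L^p\times L^p$ to $L^{p/3}$ for $2\leq p<\infty$.
\end{enumerate}

\end{document}
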